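\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remarks}[theorem]{Remarks}

\newcommand{\ZZ}{\mathbb Z}\newcommand{\QQ}{\mathbb Q}\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}\newcommand{\GG}{\mathbb G}\newcommand{\HH}{\mathbb H}
\newcommand{\KK}{\mathbb K}\newcommand{\LL}{\mathbb L}\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}\newcommand{\cR}{\mathcal R}\newcommand{\cQ}{\mathcal Q}
\newcommand{\cM}{\mathcal M}\newcommand{\fa}{\mathfrak a}
\DeclareMathOperator{\depth}{depth}\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Spec}{Spec}\DeclareMathOperator{\Sym}{Sym}
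\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\im}{im}

\title{Every finite free resolution is a difference of two generic ones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hochster conjectured that all finite free resolutions of a given format are specializations of a single resolution over a finitely generated $\ZZ$-algebra. We prove that this holds for formal differences, in every length and format and over all commutative rings. There are two explicit acyclic complexes $\GG^+$, $\GG^-$ over a polynomial ring $T$ over the coordinate ring of the variety of complexes, such that every resolution $\FF$ of the format over a ring $R$ satisfies $\FF\oplus(\GG^-\otimes_TR)\cong\GG^+\otimes_TR$ with all three complexes acyclic. The same construction shows that every perfect module of grade $n$ over a local ring is a direct summand of the cokernel of $n$ commuting matrices. We also prove that self-dual resolutions of length three with alternating middle matrix have a Noetherian universal ring in every format. This extends the Pfaffian structure theorem of Buchsbaum and Eisenbud from ideals to modules.
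\end{abstract}

\maketitle

\section{Introduction}

This paper is about the existence of Noetherian generic rings for finite free resolutions of arbitrary length.

Consider a complex of finitely generated free modules over a commutative ring $R$,
$$\FF:\ 0\to F_n\xrightarrow{d_n}F_{n-1}\to\cdots\to F_1\xrightarrow{d_1}F_0 .$$
Its \emph{format} is the sequence $(f_0,\dots,f_n)$ of ranks. It is \emph{acyclic} if $H_i(\FF)=0$ for $i>0$. An acyclic complex $\GG$ over a ring $T$ is \emph{generic} for its format if every acyclic complex of that format over a Noetherian ring $R$ has the form $\GG\otimes_TR$ for some homomorphism $T\to R$. It is \emph{universal} if the homomorphism is always unique.

Hochster \cite{H75} constructed Noetherian universal rings for $n=2$, and conjectured that every format has a generic ring which is finitely generated over $\ZZ$. Bruns \cite{Br84} showed that generic rings always exist if one gives up finite generation, and that uniqueness cannot be expected for $n\ge3$. For $n=3$ and $\CC$-algebras, Weyman \cite{W89,W18} built a generic ring $\hat R_{gen}$ from the Kac--Moody Lie algebra of a graph $T_{p,q,r}$ attached to the format. His ring is Noetherian exactly when the graph is a Dynkin diagram. In those cases Guerrieri, Ni and Weyman \cite{GNW24} used it to classify perfect ideals of grade three. These results give no Noetherian ring for the other formats of length three, or for longer resolutions. At the end of \cite{W18} Weyman asks what can be done for greater length, for perfect resolutions, and for self-dual resolutions of modules.

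\medskip

We show that the restrictions on the format, the length and the characteristic all disappear once subtraction is allowed. Let $R_c$ be the coordinate ring over $\ZZ$ of the variety of complexes of the given format. The main result (Theorem \ref{main}) gives a polynomial ring $T$ in finitely many variables over $R_c$, and acyclic complexes $\GG^+$, $\GG^-$ over $T$ of lengths at most $n$ and $n-1$, with the following property. Every acyclic complex $\FF$ of the format, over any commutative ring $R$, determines a homomorphism $T\to R$ such that the complexes $\GG^\pm\otimes_TR$ are acyclic and
$$\FF\oplus(\GG^-\otimes_TR)\ \cong\ \GG^+\otimes_TR .$$
Moreover, for every $R$-module $N$, the complex $\GG^+\otimes_TN$ is acyclic if and only if $\FF\otimes_RN$ is. Hochster's conjecture in its original form asks for $\GG^-=0$. We do not prove that.

The constructions of Bruns and Weyman raise the depth of the ideals of minors by killing cycles. Each step can create new cycles, and finite generation is lost in this way. Here no cycles are killed. We enlarge the complex instead, so that its acyclicity depends only on some new variables. When the variables are specialized to powers of products of minors, the original complex splits off with a shorter complement. Induction on the length finishes the proof.

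For perfect resolutions the construction is especially simple. The differentials $d_1,\dots,d_n$, viewed as endomorphisms of $\bigoplus F_i$, commute, since all their products vanish. We prove that if $x_1,\dots,x_n$ annihilate $H_0(\FF)$, then $\FF$ is a direct summand of the Koszul complex of the operators $x_j+d_j$. This characterizes the perfect modules of every grade in terms of commuting matrices (Corollary \ref{commuting}).

In length three we prove more, by a geometric method. Self-dual resolutions with alternating middle matrix have a Noetherian \emph{universal} ring in every format, and no complement is needed (Theorem \ref{alt}). This answers the alternating half of Weyman's question on self-dual resolutions. It follows that for a perfect module $M$ of grade three, the module $M\oplus\Ext^3_R(M,R)$ is a specialization of one perfect module over a Noetherian ring, depending only on the format.

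Several earlier ideas are used. Killing homology by mapping Koszul complexes on high powers into a complex goes back to Foxby and to Roberts and Srinivas \cite{FH09,RS03}. Splitting a complex one degree at a time by a product of annihilators is in the spirit of Roberts \cite{Ro76}. The closest statements about modules that we know are the embedding theorem of Hochster and Yao \cite{HY} and the classifications of tilting classes and resolving subcategories in \cite{APST14,DT15}. They relate modules of finite projective dimension to regular sequences and Koszul complexes one ring at a time. They do not give a complex depending only on the format. Modules with Koszul-like resolutions were studied by Grassi \cite{Gr96}. The incidence variety of section 8 is modelled on those of \cite[\S6]{W18}.

\medskip

Section 2 collects the facts on depth and acyclicity that we need.

In section 3 we define the complexes $\GG(x)$ and determine when they are acyclic. Section 4 contains the splitting theorem.

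The main result is proved in section 5. In section 6 we give a smaller version of the construction for Noetherian rings, and we show that $T$ cannot be taken smooth.

Section 7 treats perfect resolutions. Section 8 treats self-dual resolutions of length three, and depends only on section 2.

Section 9 contains examples, and section 10 contains questions.

\section{Depth, minors and acyclicity}

Rings are commutative, and are Noetherian only when we say so. Complexes denoted $\FF,\GG,\dots$ consist of finitely generated free modules in non-negative degrees. ``Length $n$'' means that the terms of degree greater than $n$ vanish. The dual complex is $\FF^*$, and $H^k(\FF^*)$ is its cohomology at $F_k^*$.

For a format $(f_0,\dots,f_n)$ put $r_i=f_i-f_{i+1}+f_{i+2}-\cdots$, so that $f_i=r_i+r_{i+1}$ and $r_{n+1}=0$. The format is \emph{valid} if all $r_i\ge0$. Equivalently, it is the format of an acyclic complex over a field. Only valid formats are considered. We write $I_a(\phi)$ for the ideal of $a\times a$ minors of $\phi$, with $I_0(\phi)=R$, and we put
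$$I(d_i)=I_{r_i}(d_i),\qquad \fa_j=I(d_j)I(d_{j+1})\cdots I(d_n).$$
Thus $\fa_1\subset\fa_2\subset\dots\subset\fa_n$.

For a finitely generated ideal $I$ and a module $N$, let $\depth(I,N)$ be the least degree in which the Koszul cohomology of $N$ on generators of $I$ is nonzero, or $\infty$ if there is none. One may equally use \v Cech cohomology. This is Northcott's true grade \cite{N76}. It is monotone in $I$, it depends only on $\sqrt I$, and $\depth(IJ,N)=\min\{\depth(I,N),\depth(J,N)\}$.

\begin{theorem}[Buchsbaum--Eisenbud \cite{BE73}, Northcott \cite{N76}; see {\cite[Theorem 9.1.6]{BH98}}]\label{BE}
Let $N$ be any $R$-module and let $s\ge0$. Then $\FF\otimes_RN$ is exact in degrees $>s$ if and only if $\depth(I(d_j),N)\ge j-s$ for all $j>s$.
\end{theorem}

The references treat $s=0$. The general case is obtained by applying this to $F_n\to\dots\to F_s$. The condition can also be written as $\depth(\fa_j,N)\ge j-s$ for all $j>s$.

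The next lemma is classical. We include the short proof.

\begin{lemma}\label{minors}
Let $E''\xrightarrow{\phi}E\xrightarrow{\psi}E'$ be a complex of finitely generated free modules.
\begin{itemize}
\item[a)] If $a+b>\rank E$, then $I_a(\psi)I_b(\phi)=0$.
\item[b)] If $a+b=\rank E$, then $I_a(\psi)I_b(\phi)$ annihilates $\ker\psi/\im\phi$.
\end{itemize}
\end{lemma}

\begin{proof}
a) Let $\omega\in\bigwedge^bE$ be the product of $b$ columns of $\phi$, and let $e_J$ be a product of $a$ basis vectors. Then $e_J\wedge\omega=0$. Contract this equation with $a$ rows of $\psi$. Each row kills $\omega$, so we obtain $\Delta\omega=0$, where $\Delta$ is the corresponding minor of $\psi$.

b) Let $v\in\ker\psi$, and let $\omega$ be as before. Apply a) to $\phi$ with the extra column $v$. It shows that $I_a(\psi)$ annihilates $v\wedge\omega$. Contracting $v\wedge\omega$ with $b$ coordinate functions gives $\pm\Delta'v$ plus an element of $\im\phi$. Here $\Delta'$ is an arbitrary $b\times b$ minor of $\phi$. Hence $I_a(\psi)\Delta'v\subset\im\phi$.
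\end{proof}

Part b), applied to $\FF^*$, gives for every complex $\FF$
\begin{equation}\label{ann}
\fa_j\cdot H^k(\FF^*)=0\qquad\text{for }1\le j\le k\le n .
\end{equation}

Let $R_c$ be the polynomial ring over $\ZZ$ in the entries of generic matrices $d_1,\dots,d_n$, modulo the entries of the products $d_id_{i+1}$ and the ideals $I_{r_i+1}(d_i)$. Let $\FF^c$ be the tautological complex over $R_c$. The ring $R_c$ is a normal Cohen--Macaulay domain \cite{DCS81}, although we will not use this.

If $\FF$ is acyclic, then $I(d_{i+1})$ has zero annihilator by Theorem \ref{BE}. So $I_{r_i+1}(d_i)=0$ by Lemma \ref{minors} a). Hence an acyclic complex with chosen bases equals $\FF^c\otimes_{R_c}R$ for a unique homomorphism $R_c\to R$.

\section{The complexes $\GG(x)$}

Fix a complex $\FF$ of length $n\ge1$ over a ring $R$, not necessarily acyclic. Fix nonempty finite sets $A_1,\dots,A_n$. A \emph{family} is a collection $x=(x_{j,\alpha})$ of elements of $R$, indexed by $1\le j\le n$ and $\alpha\in A_j$. Families are multiplied entry by entry.

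A \emph{word of length $i$} is a sequence $w=w_1\cdots w_i$ in which each $w_j$ is either an element of $A_j$ or the symbol $*$. Its \emph{degree} is the number of stars. Let $\PP_i$ be the graded free $R$-module on the words of length $i$. In particular $\PP_0=R$. Given a family $x$, define $\delta$ to be zero on $\PP_0$. For a word $v$ of length $i-1$ and $\alpha\in A_i$, put
$$\delta(v\alpha)=\delta(v)\alpha,\qquad \delta(v*)=\sum_{\beta\in A_i}x_{i,\beta}\,v\beta-\delta(v)* .$$
So $\delta$ replaces one star by a letter, with a sign and with the coefficient belonging to that letter. By induction $\delta^2=0$. Up to signs, $\PP_i$ is the tensor product of the two-term complexes $R\to R^{A_j}$, $j\le i$, given by the columns $(x_{j,\alpha})_\alpha$.

Define a linear map $w\mapsto w'$ from $\PP_i$ to $\PP_{i-1}$ by $(v*)'=v$ and $(v\alpha)'=0$. The formulas above give $(\delta w)'=-\delta(w')$.

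\begin{definition}
The complex $\GG(x)$ is $\bigoplus_{i=0}^nF_i\otimes\PP_i$. The element $f\otimes w$ has the degree of the word $w$, and
$$\partial(f\otimes w)=f\otimes\delta w+d_i(f)\otimes w'\qquad(f\in F_i).$$
The second term is omitted for $i=0$.
\end{definition}

We have $\partial^2=0$ because $\delta^2=0$, $d^2=0$ and $(\delta w)'=-\delta(w')$. The construction commutes with base change, and the underlying graded module does not depend on $x$.

Let $\LL(x)$ be spanned by the elements $f\otimes w$ for which $w$ contains at least one letter other than $*$. It is a subcomplex. The quotient is spanned by the modules $F_i\otimes *^i$, where $*^i$ is the word of $i$ stars, and its differential is $d$. So we have an exact sequence of complexes
\begin{equation}\label{seq}
0\to\LL(x)\to\GG(x)\xrightarrow{\ \pi\ }\FF\to0 .
\end{equation}
The only word of degree $n$ is $*^n$. Hence $\GG(x)$ has length $n$ and $\LL(x)$ has length $n-1$.

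\begin{proposition}\label{acyc}
\
\begin{itemize}
\item[a)] If $\FF$ is defined over a ring $B$ and $t$ is a family of independent variables, then $\GG(t)$ is acyclic over $B[t]$.
\item[b)] Suppose that each $A_j$ has one element, and that $x_j$ is a nonzerodivisor on $R/(x_1,\dots,x_{j-1})$ for each $j$. Then $\GG(x)$ is acyclic, and $H_0(\GG(x))$ has a filtration with factors $F_i/(x_1,\dots,x_i)F_i$, $0\le i\le n$.
\item[c)] Suppose that $R$ is a field, that $j\ge1$, and that for each $l\ge j$ some $x_{l,\alpha}$ is nonzero. Then $\GG(x)$ is exact in degrees $\ge j$.
\end{itemize}
\end{proposition}

\begin{proof}
The sums $\bigoplus_{l\le i}F_l\otimes\PP_l$ are subcomplexes. They filter $\GG(x)$ with factors $F_i\otimes\PP_i$. So it is enough to prove the vanishing statements for each $\PP_i$.

The words not ending in a star span a subcomplex $\PP_{i-1}^{A_i}$ of $\PP_i$. The quotient is a shift of $\PP_{i-1}$. The resulting long exact sequence is
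$$\cdots\to H_q(\PP_{i-1})^{A_i}\to H_q(\PP_i)\to H_{q-1}(\PP_{i-1})\xrightarrow{(x_{i,\alpha})}H_{q-1}(\PP_{i-1})^{A_i}\to\cdots .$$

In a), the module $H_0(\PP_{i-1})$ is extended from the polynomial ring in the variables $t_{l,\alpha}$ with $l<i$. So each $t_{i,\alpha}$ is a nonzerodivisor on it, and $\PP_i$ is acyclic by induction.

In b), $\PP_i$ is the Koszul complex on $x_1,\dots,x_i$. It is acyclic with $H_0(\PP_i)=R/(x_1,\dots,x_i)$, which also gives the filtration.

In c), the top degree of nonzero homology grows by at most one from $\PP_{i-1}$ to $\PP_i$. For $i\ge j$ the connecting maps are injective, so it does not grow at all. Hence it is at most $j-1$.
\end{proof}

Part c) shows that the format of $\GG(x)$ is valid: take $R=\QQ$ and all $x_{j,\alpha}=1$.

\section{The splitting theorem}

For a family $z$ and a word $w$, put $z_w=\prod_{j:\,w_j\ne*}z_{j,w_j}$. Define
$$\theta_z:\GG(x)\to\GG(xz),\qquad \theta_z(f\otimes w)=z_w\,f\otimes w .$$
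Replacing a star in position $j$ by $\alpha$ multiplies $z_w$ by $z_{j,\alpha}$. Deleting a final star does not change $z_w$. Hence $\theta_z$ is a chain map. It satisfies $\pi\theta_z=\pi$.

\begin{theorem}\label{split}
Let $z^{(1)},\dots,z^{(n)}$ be families such that
$$z^{(k)}_{j,\alpha}\cdot H^k(\FF^*)=0\qquad\text{whenever }j\le k .$$
Put $x=z^{(1)}\cdots z^{(n)}$. Then \eqref{seq} splits as a sequence of complexes, so that $\GG(x)\cong\FF\oplus\LL(x)$.
\end{theorem}

\begin{proof}
Put $x^{(k)}=z^{(k+1)}\cdots z^{(n)}$. Thus $x^{(n)}$ is the constant family $1$, and $x^{(0)}=x$. We prove the following by descending induction on $k$: there is a map of graded modules $\sigma:\FF\to\GG(x^{(k)})$ such that $\pi\sigma=1$ and $\partial\sigma=\sigma d$ on $F_i$ for all $i>k$. The case $k=0$ is the theorem. For $k=n$ take $\sigma(f)=f\otimes*^i$ for $f\in F_i$.

Suppose that $\sigma$ is given for some $k\ge1$. Consider the restriction $c$ of $\partial\sigma-\sigma d$ to $F_k$. We have $\pi c=0$, so $c$ maps $F_k$ to the degree $k-1$ term $L_{k-1}$ of $\LL(x^{(k)})$. Also
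$$c\,d_{k+1}=\partial\sigma d_{k+1}=\partial\partial\sigma=0 .$$
So each coordinate of $c$ is a cocycle in $F_k^*$. Here coordinates are taken with respect to a basis of $L_{k-1}$ consisting of elements $e\otimes w$.

Such a word $w$ has exactly $k-1$ stars and at least one other letter. Its first other letter therefore occupies a position $j\le k$. It follows that $z^{(k)}_w$ annihilates $H^k(\FF^*)$. Put $\theta=\theta_{z^{(k)}}$. Then every coordinate of $\theta c$ is a coboundary, so
$$\theta c=h\,d_k\qquad\text{for some }h:F_{k-1}\to L_{k-1}.$$

Extend $h$ by zero in the other degrees, and let $\sigma'=\theta\sigma+h:\FF\to\GG(x^{(k-1)})$. Then $\pi\sigma'=1$. On $F_i$ with $i>k$ we have $\partial\sigma'-\sigma'd=\theta(\partial\sigma-\sigma d)=0$. On $F_k$ we have $\partial\sigma'-\sigma'd=\theta c-hd_k=0$. This completes the induction.
\end{proof}

Together with \eqref{ann} this gives the following.

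\begin{corollary}\label{powers}
If $y$ is a family with $y_{j,\alpha}\in\fa_j$ for all $j,\alpha$, then $\GG(y^n)\cong\FF\oplus\LL(y^n)$.
\end{corollary}

In particular the format of $\LL(x)$ is valid. To see this, apply the corollary to an acyclic complex $\FF$ over $\QQ$, with $y=1$.

\section{Main result}

We first lower the length by one.

\begin{proposition}\label{step}
Let $\FF$ be a complex of length $n\ge1$ over a ring $B$. There are a polynomial ring $B[t]$ in finitely many variables, an acyclic complex $\GG$ of length $n$ over $B[t]$, a $B$-algebra homomorphism $\epsilon:B[t]\to B$, and a complex $\LL$ of length $n-1$ over $B$, of valid format, such that
$$\GG\otimes_{B[t]}B\cong\FF\oplus\LL .$$
Moreover, if $N$ is a $B$-module, $s\ge0$, and $\FF\otimes_BN$ is exact in degrees $>s$, then so is $\GG\otimes_{B[t]}N$.
\end{proposition}

\begin{proof}
Let $A_j$ index the products $\Delta_j\Delta_{j+1}\cdots\Delta_n$, where $\Delta_i$ is an $r_i\times r_i$ minor of $d_i$. Call these products $y_{j,\alpha}$. They generate $\fa_j$. Put
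$$\GG=\GG(t),\qquad\epsilon(t_{j,\alpha})=y_{j,\alpha}^n,\qquad\LL=\LL(y^n).$$
The complex $\GG$ is acyclic by Proposition \ref{acyc} a). Its specialization $\GG(y^n)$ is isomorphic to $\FF\oplus\LL$ by Corollary \ref{powers}.

Let $\partial_j$ be the differentials of $\GG(y^n)$, and let $I(\partial_j)$ be their ideals of minors of the size prescribed by the format. We claim that
$$\fa_j\subset\sqrt{I(\partial_j)} .$$
Let $\mathfrak p$ be a prime not containing $\fa_j$, with residue field $\kappa$. For each $l\ge j$ we have $\fa_j\subset\fa_l$, so some $y_{l,\alpha}$ is nonzero in $\kappa$. By Proposition \ref{acyc} c), the complex $\GG(y^n)\otimes\kappa$ is exact in degrees $\ge j$. Hence $\partial_j\otimes\kappa$ has the prescribed rank, and $I(\partial_j)\not\subset\mathfrak p$. This proves the claim.

Now suppose that $\FF\otimes N$ is exact in degrees $>s$. By Theorem \ref{BE} and the claim,
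$$\depth(I(\partial_j),N)\ge\depth(\fa_j,N)\ge j-s\qquad(j>s).$$
By Theorem \ref{BE} again, $\GG(y^n)\otimes N$ is exact in degrees $>s$.
\end{proof}

\begin{theorem}\label{main}
For every format $(f_0,\dots,f_n)$ there are a polynomial ring $T$ in finitely many variables over $R_c$, and acyclic complexes $\GG^+$, $\GG^-$ over $T$ of lengths $n$ and $n-1$, with the following property.

Let $R$ be any commutative ring, and let $\FF$ be an acyclic complex of this format over $R$, with chosen bases. Then $\FF$ determines a homomorphism $T\to R$ such that:
\begin{itemize}
\item[a)] the complexes $\GG^+\otimes_TR$ and $\GG^-\otimes_TR$ are acyclic;
\item[b)] $\FF\oplus(\GG^-\otimes_TR)\cong\GG^+\otimes_TR$;
\item[c)] for every $R$-module $N$ and every $s\ge0$, the complex $\FF\otimes_RN$ is exact in degrees $>s$ if and only if $\GG^+\otimes_TN$ is.
\end{itemize}
\end{theorem}

\begin{proof}
We prove the following statement by induction on $n$.

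\smallskip
\noindent$(\dagger)$ \emph{Let $\FF$ be any complex of length $n$ and valid format over a ring $B$. There are a polynomial ring $T$ in finitely many variables over $B$, a $B$-algebra homomorphism $\epsilon:T\to B$, and acyclic complexes $\GG^+$, $\GG^-$ over $T$ of lengths $n$, $n-1$, such that
$$\FF\oplus(\GG^-\otimes_TB)\cong\GG^+\otimes_TB .$$
If $N$ is a $B$-module and $\FF\otimes_BN$ is exact in degrees $>s$, where $s\ge0$, then so are both complexes $\GG^\pm\otimes_TN$.}
\smallskip

For $n=0$ take $T=B$, $\GG^+=\FF$ and $\GG^-=0$. For $n\ge1$ let $B[t]$, $\GG$, $\LL$ be given by Proposition \ref{step}. Apply $(\dagger)$ to $\LL$. We obtain a polynomial ring $B[t']$ and acyclic complexes $\HH^+$, $\HH^-$ over it, of lengths $n-1$ and $n-2$. Put $T=B[t,t']$, and let $\epsilon$ combine the two specializations. Extend all three complexes to $T$, where they remain acyclic by flatness, and put
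$$\GG^+=\GG\oplus\HH^-,\qquad\GG^-=\HH^+ .$$
Write a bar for specialization by $\epsilon$. Then
$$\FF\oplus\bar\HH^+\cong\FF\oplus\LL\oplus\bar\HH^-\cong\bar\GG\oplus\bar\HH^- .$$
If $\FF\otimes N$ is exact in degrees $>s$, then so is $\bar\GG\otimes N$, by Proposition \ref{step}. So is its summand $\LL\otimes N$, and therefore so are the complexes $\bar\HH^\pm\otimes N$. This proves $(\dagger)$.

Apply $(\dagger)$ to $\FF^c$ over $R_c$. An acyclic complex over $R$ determines a homomorphism $R_c\to R$, which we compose with $\epsilon$. Part b) follows by base change. Part a) is the case $N=R$, $s=0$ of the last assertion of $(\dagger)$. That assertion also gives one implication in c), and b) gives the other.
\end{proof}

Put $\cM^\pm=H_0(\GG^\pm)$. These are two finitely generated modules of finite projective dimension over the Noetherian ring $T$. In terms of modules the theorem reads as follows.

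\begin{corollary}
Let $M$ be a module with a free resolution of format $(f_0,\dots,f_n)$ over a ring $R$. There is a homomorphism $T\to R$ such that $\Tor_i^T(\cM^\pm,R)=0$ for $i>0$ and
$$M\oplus(\cM^-\otimes_TR)\cong\cM^+\otimes_TR .$$
For every $R$-module $N$ and every $i$ we have
$$\Tor_i^R(M,N)\oplus\Tor_i^T(\cM^-,N)\cong\Tor^T_i(\cM^+,N),$$
and similarly for $\Ext$.
\end{corollary}

So every invariant of $M$ which is additive on direct sums is computed by the two fixed modules $\cM^\pm$.

\section{Properties of the construction}

The complexes of section 5 use one variable for each product of minors. This makes the homomorphism $T\to R$ canonical. If $R$ is Noetherian and choices are allowed, then one variable for each differential is enough.

\begin{theorem}\label{small}
Let each $A_j$ have one element, and let $\GG=\GG(t_1,\dots,t_n)$ be built from $\FF^c$. It is an acyclic complex over $R_c[t_1,\dots,t_n]$, with terms of ranks
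$$g_k=\sum_{i\ge k}\binom ik f_i .$$
For every acyclic complex $\FF$ of format $(f_0,\dots,f_n)$ over a Noetherian ring $R$ there is a homomorphism $R_c[t_1,\dots,t_n]\to R$, $t_j\mapsto x_j$, such that $\GG\otimes R$ is acyclic and isomorphic to $\FF\oplus\LL$, with $\LL$ of length $n-1$.

In particular, $H_0(\FF)$ is a direct summand of a module having a filtration with factors $(R/(x_1,\dots,x_i))^{f_i}$, $0\le i\le n$. Here each $x_j$ is a nonzerodivisor modulo $(x_1,\dots,x_{j-1})$.
\end{theorem}

\begin{proof}
There are $\binom ik$ words of length $i$ and degree $k$, which gives the ranks.

We choose elements $y_j\in\fa_j$ successively, and put $x_j=y_j^n$. Suppose that $x_1,\dots,x_{j-1}$ have been chosen, each a nonzerodivisor modulo the preceding ones. They lie in $\fa_j$, and $\depth(\fa_j,R)\ge j$ by Theorem \ref{BE}. Hence $\depth(\fa_j,R/(x_1,\dots,x_{j-1}))\ge1$. Since $R$ is Noetherian, $\fa_j$ contains a nonzerodivisor $y_j$ on this quotient. Now apply Proposition \ref{acyc} a), b) and Corollary \ref{powers}.
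\end{proof}

The rings we obtain are singular in general. This cannot be avoided, even if one asks only for a direct summand.

\begin{proposition}
There is an acyclic complex $\FF$ of format $(2,4,2)$ over a Noetherian local ring $R$ which is not a direct summand of $\GG\otimes_TR$ for any smooth $\ZZ$-algebra $T$, any complex $\GG$ over $T$, and any homomorphism $T\to R$.
\end{proposition}

\begin{proof}
Let $X_1,X_2$ be generic $2\times2$ matrices. Let $(P,\mathfrak m)$ be the localization of $\QQ[X_1,X_2,y_1,y_2]$ at the origin. Let $J$ be generated by the entries of $X_1X_2-X_2X_1$, and put $R=P/J$. With $Y_i=y_i+X_i$ consider
$$\phi_1=(Y_1\ \ Y_2),\qquad\phi_2=\begin{pmatrix}Y_2\\-Y_1\end{pmatrix}.$$
The entries of $\phi_1\phi_2$ generate $J$, so these matrices define a complex $\FF$ over $R$. It is acyclic. Indeed, before localizing we can filter it by degree in $y_1,y_2$, and the associated graded complex consists of two copies of the Koszul complex on $y_1,y_2$.

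Suppose that $\FF$ is a summand of $\GG\otimes_TR$ with $T$ smooth. Lift $T\to R$ to $P/J^2$, and lift bases adapted to the decomposition. The off-diagonal blocks of the lifted differentials have entries in $J$. The diagonal blocks belonging to $\FF$ are $\phi_i+\beta_i$, with $\beta_i$ having entries in $J$. Therefore $(\phi_1+\beta_1)(\phi_2+\beta_2)\equiv0$ modulo $J^2$. This gives $J\subset\mathfrak mJ$, contradicting Nakayama's lemma.
\end{proof}

\section{Perfect resolutions and commuting matrices}

The modules $\cM^\pm$ are usually not perfect. For perfect resolutions there is a variant which stays within perfect modules.

Given $\FF$, put $E=\bigoplus_iF_i$. Let $D_j$ be the endomorphism of $E$ which equals $d_j$ on $F_j$ and is zero on the other summands. Then $D_jD_k=0$ for all $j,k$. So for any $x_1,\dots,x_n\in R$ the operators
$$Y_j=x_j+D_j$$
commute. Let $\KK(x)$ be their Koszul complex. It is spanned by the elements $v\otimes e_S$, with $v\in E$ and $S\subset\{1,\dots,n\}$, and we use the signs
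$$\partial(v\otimes e_S)=\sum_{j\in S}(-1)^{\#\{l\in S:\ l>j\}}\,Y_j(v)\otimes e_{S\setminus\{j\}} .$$

\begin{theorem}\label{perfect}
Let $\FF$ be an acyclic complex of length $n\ge1$ over a ring $R$, with $H^k(\FF^*)=0$ for $k<n$. If $x_1,\dots,x_n$ annihilate $M=H_0(\FF)$, then $\FF$ is a direct summand of $\KK(x)$.
\end{theorem}

\begin{proof}
Let each $A_j$ have one element. Identify a word of length $i$ with the set $S\subset\{1,\dots,i\}$ of positions of its stars. Comparing the differentials, we see that $\GG(x)$ is the subcomplex of $\KK(x)$ spanned by the $f\otimes e_S$ with $f\in F_i$ and $S\subset\{1,\dots,i\}$.

The elements $x_j$ annihilate $H^n(\FF^*)=\Ext^n_R(M,R)$. So Theorem \ref{split} applies with $z^{(n)}=x$ and $z^{(k)}=1$ for $k<n$. We obtain a chain map
$$\iota:\FF\to\GG(x)\subset\KK(x).$$
For $f\in F_i$, the component of $\iota(f)$ in $F_i\otimes e_{\{1,\dots,i\}}$ is $f$. In particular $\iota$ is a split injection in each degree.

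The projection $E\to F_0\to M$ kills the image of every $Y_j$, because $x_jM=0$. Since $\FF$ is acyclic, this projection lifts to a chain map $\rho:\KK(x)\to\FF$. The composite $\rho\iota$ induces the identity on $M$. Hence $\rho\iota=1+dh+hd$ for some homotopy $h$ on $\FF$. Choose $\tilde h:\KK(x)\to\FF$ of degree one with $\tilde h\iota=h$. Then $\rho-d\tilde h-\tilde h\partial$ is a chain map which is left inverse to $\iota$.
\end{proof}

\begin{corollary}\label{commuting}
Let $M\ne0$ be a finitely generated module over a Noetherian local ring $R$, and let $n\ge1$. The following are equivalent.
\begin{itemize}
\item[a)] $M$ is perfect of grade $n$.
\item[b)] $M$ is a direct summand of $R^a/\sum_{j=1}^n(x_j+D_j)R^a$, where $x_1,\dots,x_n$ is a regular sequence and $D_1,\dots,D_n$ are commuting strictly upper triangular $a\times a$ matrices.
\end{itemize}
In \textup{b)} one can take for $x_1,\dots,x_n$ any regular sequence annihilating $M$, and for $a$ the sum of the Betti numbers of $M$. One can also arrange that all products $D_jD_k$ vanish.
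\end{corollary}

\begin{proof}
Assume a), and apply Theorem \ref{perfect} to the minimal resolution of $M$. This gives b) and the last assertions.

Conversely, the Koszul complex of the operators in b) is filtered by copies of the Koszul complex on $x_1,\dots,x_n$. So it is acyclic, and its zeroth homology is filtered by copies of $R/(x_1,\dots,x_n)$. That module is perfect of grade $n$, and so is each of its nonzero direct summands.
\end{proof}

The same filtration shows that $\KK(t_1,\dots,t_n)$, built from $\FF^c$, resolves a perfect module of grade $n$ over $R_c[t_1,\dots,t_n]$. By Theorem \ref{perfect}, every resolution of this format of a perfect module of grade $n$ over a Noetherian ring is a direct summand of an acyclic specialization of this one complex.

\section{Self-dual resolutions of length three}

Fix $r,m\ge1$, and put $W=\ZZ^r$ and $V=\ZZ^{r+2m}$. An \emph{alternating complex} over $R$ is a complex
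\begin{equation}\label{selfdual}
0\to W^*\otimes R\xrightarrow{d^*}V^*\otimes R\xrightarrow{A}V\otimes R\xrightarrow{d}W\otimes R
\end{equation}
with $A\in\bigwedge^2V\otimes R$. Thus $A$ is skew-symmetric with zero diagonal, and $dA=0$. Since alternating matrices have even rank, the parity condition on $\rank V-\rank W$ is necessary for acyclicity.

For $r=1$ the acyclic complexes \eqref{selfdual} are those of Buchsbaum and Eisenbud \cite{BE77}. For $r>1$ they occur as resolutions of Gorenstein modules and Gorenstein algebras of codimension three; see Kunte \cite{Ku08} and Stenger \cite{St19}. Those papers construct self-dual resolutions. We determine the ring over which the universal one is defined.

\begin{theorem}\label{alt}
For all $r,m\ge1$ there are a normal domain $T_{alt}$, flat and finitely generated over $\ZZ$, and an acyclic alternating complex over $T_{alt}$ with the following property. Every acyclic alternating complex of the same format over a commutative ring $R$ is obtained from it by a unique homomorphism $T_{alt}\to R$.

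The ring $T_{alt}$ is generated by the entries of $A$ and $d$, a unit $u$, and $u^{-1}$. For each set $S$ of $2m$ indices we have
\begin{equation}\label{pf}
\Pf_S(A)=\pm\,u\,\det(d_{S^c}),
\end{equation}
where $d_{S^c}$ consists of the columns of $d$ outside $S$.
\end{theorem}

We begin with the construction. Let $X$ be the Grassmannian over $\ZZ$ with tautological sequence
$$0\to\cR\to V\otimes\cO_X\to\cQ\to0,\qquad\rank\cR=2m,\quad\rank\cQ=r .$$
Put $\cO(1)=\det\cQ$, and use the same notation for its pullbacks. Let $Y$ be the total space of $\bigwedge^2\cR\oplus\Hom(\cQ,W)$. Its points are triples $(\cR,A,d)$ with $A\in\bigwedge^2\cR$ and $d(\cR)=0$. It is closed in $X\times\mathbb A$, where $\mathbb A=\bigwedge^2V\times\Hom(V,W)$.

The Pfaffian $p$ of $A\in\bigwedge^2\cR$ and the determinant $\Delta$ of $d:\cQ\to W$ are both sections of $\cO(-1)$ on $Y$. Define
$$Z=\{p=u\Delta\}\subset Y\times\Spec\ZZ[u^{\pm1}],\qquad D=\{\Delta=0\}\subset Z,\qquad U=Z\setminus D,$$
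and put
$$T_{alt}=H^0(Z,\cO_Z).$$
On $U$ we have $u=p/\Delta$ and $\cR=\ker d$. So $U$ is the open subscheme $p\Delta\ne0$ of $Y$. It parametrizes the pairs $(A,d)$ such that $d$ is surjective and $A$ is a nondegenerate element of $\bigwedge^2\ker d$. Equivalently, it parametrizes the split exact alternating complexes.

Over a standard chart of $X$, the functions $p$ and $\Delta$ are a generic Pfaffian and a generic determinant in separate variables. So $p-u\Delta$ is irreducible, $Z$ is integral, and $D$ is a Cartier divisor on $Z$. Locally over $X$, the divisor $D$ is the product of the hypersurfaces $p=0$ and $\Delta=0$ with a smooth scheme. These hypersurfaces are flat over $\ZZ$ with geometrically integral normal fibres. Hence $D$ is integral and normal.

The hypersurface $Z$ is regular on $U$. It is regular at the generic point of $D$, because $D$ is reduced. So $Z$ is normal, and $T_{alt}$ is a normal domain of characteristic zero.

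\begin{lemma}\label{Zlemma}
We have $H^1(Z,\cO_Z)=0$, and $\ZZ[\mathbb A][u^{\pm1}]\to T_{alt}$ is surjective.
\end{lemma}

\begin{proof}
The direct image of $\cO_Y$ on $X$ is $\Sym(\bigwedge^2\cR^*)\otimes\Sym(\cQ\otimes W^*)$. We claim that $H^i(Y,\cO(k))=0$ for $i>0$ and $k\ge0$, and that $\ZZ[\mathbb A]\to H^0(Y,\cO_Y)$ is surjective. Each graded piece of the direct image is a vector bundle on $X$. So by cohomology and base change it is enough to prove the claim over each field.

The functors $\Sym(E\otimes E')$ and $\Sym(\bigwedge^2E)$ have natural filtrations whose factors are products of Schur functors $S_\lambda E\otimes S_\lambda E'$ \cite{ABW82} and Schur functors $S_\mu E$ \cite{Bo91}, respectively. So the direct image of $\cO_Y(k)$ is filtered by bundles
$$S_\lambda\cQ\otimes S_\mu\cR^*\otimes\cO(k)\otimes S_\lambda W^*,$$
where $\lambda$ and $\mu$ are partitions with at most $r$ and $2m$ parts. The product of the first three factors is the direct image of the line bundle on the full flag variety with weight
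$$(\lambda_1+k,\dots,\lambda_r+k,-\mu_{2m},\dots,-\mu_1).$$
This weight is dominant. So the higher cohomology vanishes by Kempf's theorem \cite[II.4.5]{J03}.

By naturality of the filtrations, the surjectivity reduces to that of the maps
$$S_\lambda V\otimes S_\mu V^*\to H^0(X,S_\lambda\cQ\otimes S_\mu\cR^*).$$
These are multiplication maps for sections of two dominant line bundles on the flag variety. Such maps are surjective in every characteristic \cite[II.14.20]{J03}. This proves the claim.

The lemma follows from the claim and the exact sequence $0\to\cO(1)\to\cO\to\cO_Z\to0$ on $Y\times\Spec\ZZ[u^{\pm1}]$.
\end{proof}

The next lemma is where the alternating form matters. The rank of $A$ can only drop by two, and this produces a projective plane instead of a projective line.

\begin{lemma}\label{Dlemma}
For $k\ge1$ we have $H^0(D,\cO(-k))=H^1(D,\cO(-k))=0$.
\end{lemma}

\begin{proof}
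Let $\tilde D$ parametrize flags $\cR_0\subset\cR\subset\cR_1\subset V$ of ranks $2m-2$, $2m$, $2m+1$, together with
$$A\in\textstyle\bigwedge^2\cR_0,\qquad d\in\Hom(V/\cR_1,W),\qquad\text{and a unit }u .$$
It is smooth over $\ZZ$ and integral. Forgetting $\cR_0$ and $\cR_1$ gives a projective morphism $\rho:\tilde D\to D$. Over the dense open set where $\rank A=2m-2$ and $\rank d=r-1$, we must have $\cR_0=\im A$ and $\cR_1=\ker d$. So $\rho$ is birational. Since $D$ is normal, $\rho_*\cO_{\tilde D}=\cO_D$. By the Leray spectral sequence, $H^i(D,\cO(-k))$ embeds in $H^i(\tilde D,\cO(-k))$ for $i=0,1$.

Now forget $\cR$ instead. This exhibits $\tilde D$ as the bundle of planes $\cR/\cR_0$ in the rank three bundle $\cR_1/\cR_0$. Its fibres are projective planes. On a fibre, $\det\cQ$ restricts to $\cR_1/\cR$, which has degree one. A line bundle of negative degree on a projective plane has no $H^0$ and no $H^1$. Hence $H^i(\tilde D,\cO(-k))=0$ for $i=0,1$.
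\end{proof}

\begin{proof}[Proof of Theorem \ref{alt}]
Write $T=T_{alt}$. Lemma \ref{Zlemma} gives the generators. Equation \eqref{pf} is the equation $p=u\Delta$, read in $\bigwedge^{2m}V\cong\bigwedge^rV^*$.

Multiplication by $\Delta$ gives exact sequences
$$0\to\cO_Z(1-k)\to\cO_Z(-k)\to\cO_D(-k)\to0\qquad(k\ge1).$$
The inclusion of $U$ in $Z$ is affine, and the direct image of $\cO_U$ is the direct limit of the sheaves $\cO_Z(-k)$. By Lemma \ref{Dlemma}, $H^i(U,\cO_U)=H^i(Z,\cO_Z)$ for $i=0,1$. With Lemma \ref{Zlemma} we obtain
\begin{equation}\label{HU}
H^0(U,\cO_U)=T,\qquad H^1(U,\cO_U)=0 .
\end{equation}

Let $I=I_r(d)\subset T$. The morphism $q:Z\to\Spec T$ is projective, it satisfies $q_*\cO_Z=\cO$, and $q^{-1}(V(I))=D$. Over the complement of $V(I)$ we have $\cR=\ker d$. So $q$ is a closed immersion there, and hence an isomorphism. Thus $U=\Spec T\setminus V(I)$, and \eqref{HU} says that $\depth(I,T)\ge3$.

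The tautological alternating complex over $T$ is split exact on $U$. So $I$ is contained in the radical of each of its three ideals $I(d_j)$. By Theorem \ref{BE} the complex is acyclic.

Now take an acyclic alternating complex over a ring $R$. Put $J=I_r(d)=I_r(d^*)$ and $U'=\Spec R\setminus V(J)$. By Theorem \ref{BE} we have $\depth(J,R)\ge3$, so $H^0(U',\cO)=R$. On $U'$ the map $d$ is surjective, so the complex is split exact there. It therefore defines a morphism $U'\to U$. Taking global functions and using \eqref{HU}, we obtain a homomorphism $T\to R$. It sends the tautological matrices to the given ones.

For uniqueness, note that the images of $A$ and $d$ are prescribed. The image of $u$ is then determined by \eqref{pf}, because $J$ has zero annihilator.
\end{proof}

\begin{corollary}\label{double}
Let $\FF$ be a complex of length three over a ring $R$, with $r_1,r_2,r_3\ge1$, such that $\FF$ and $\FF^*$ are both acyclic. Then $\FF\oplus\FF^*$ is a specialization of the universal alternating complex with $r=r_1+r_3$ and $m=r_2$.

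In particular, for $M=H_0(\FF)$, the module $M\oplus\Ext_R^3(M,R)$ is a specialization of a perfect module over a finitely generated $\ZZ$-algebra which depends only on the format.
\end{corollary}

\begin{proof}
Here $\FF^*$ is placed in degrees $0,\dots,3$. Its acyclicity gives $r_0=0$. Put $W\otimes R=F_0\oplus F_3^*$ and $V\otimes R=F_1\oplus F_2^*$, and let
$$d=\begin{pmatrix}d_1&0\\0&d_3^*\end{pmatrix},\qquad A=\begin{pmatrix}0&d_2\\-d_2^*&0\end{pmatrix}.$$
This is an alternating complex isomorphic to $\FF\oplus\FF^*$. Apply Theorem \ref{alt}.
\end{proof}

\section{Examples}

\begin{example}
Let $n=2$. The complex of Theorem \ref{small} is
$$0\to F_2\xrightarrow{\left(\begin{smallmatrix}d_2\\t_2\\-t_1\end{smallmatrix}\right)}F_1\oplus F_2\oplus F_2\xrightarrow{\left(\begin{smallmatrix}d_1&0&0\\t_1&0&d_2\\0&t_1&t_2\end{smallmatrix}\right)}F_0\oplus F_1\oplus F_2 .$$
It is acyclic whenever $t_1,t_2$ is a regular sequence, whatever the complex $\FF$ is. If $t_1=y_1^2$ and $t_2=y_2^2$, with $y_1\in I(d_1)I(d_2)$ and $y_2\in I(d_2)$, then $\FF$ splits off.
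\end{example}

\begin{example}
Consider the format $(1,6,8,3)$. It is the format of $R/\mathfrak m^2$ for a regular local ring $(R,\mathfrak m)$ of dimension three. Its graph $T_{2,4,4}$ is affine, so Weyman's ring $\hat R_{gen}$ is not Noetherian.

Theorem \ref{small} gives an acyclic complex of format $(18,31,17,3)$ over $R_c[t_1,t_2,t_3]$. Every resolution of format $(1,6,8,3)$ over a Noetherian ring splits off from an acyclic specialization of it. The complement has format $(17,25,9)$, so it is a specialization of Hochster's universal complex of length two.

Suppose that the resolution is that of a perfect module of grade three over a local ring. By Corollary \ref{commuting}, the module is a summand of the cokernel of three commuting $18\times18$ matrices. By Corollary \ref{double}, the sum of the resolution and its dual is a specialization of the universal alternating complex of format $(4,14,14,4)$.
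\end{example}

\begin{example}
Let $r=1$ in Theorem \ref{alt}. By \eqref{pf}, the entries of $d$ are $\pm u^{-1}$ times the $2m\times2m$ Pfaffians of $A$. Every matrix $A$ of rank $2m$, with every unit $u$, gives a point of $U$. Hence $T_{alt}=\ZZ[A,u^{\pm1}]$, and we recover the Pfaffian complex of \cite{BE77}.
\end{example}

\section{Remarks and questions}

\begin{remarks}
\
\begin{enumerate}
\item Theorem \ref{main} applies to rings that are not Noetherian, and in particular to the generic rings of Bruns and Weyman. So their generic complexes are differences of two acyclic complexes induced from one finitely generated ring. Is there a description of this decomposition over $\hat R_{gen}$ in terms of representations of the Kac--Moody Lie algebra?

\item The complex $\GG^-$ has length $n-1$. For a given format, what is the least length that $\GG^-$ can have when $T$ is allowed to be any Noetherian ring?

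\item In Corollary \ref{double} the complement has the same support as $M$. In Theorem \ref{perfect} the complement is supported on $V(x_1,\dots,x_n)$, which is usually larger. We do not know whether the support can be preserved for perfect modules of grade at least four.

\item Let $\FF$ be an acyclic complex of the shape \eqref{selfdual} with a symmetric middle matrix. Then $\FF\oplus\FF\cong\FF\oplus\FF^*$ is covered by Corollary \ref{double}. We have not found a generic ring for $\FF$ itself. The proof of Lemma \ref{Dlemma} does not apply, because the rank of a symmetric matrix can drop by one.
\end{enumerate}
\end{remarks}

\end{document}
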